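\documentclass[amsmath,amssymb,aps,prd,onecolumn]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Compact stars in Rastall gravity: exact onset of radial instability and stability at finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Rastall gravity, where a parameter $\beta$ controls the departure from General Relativity (GR), numerical work has indicated that quark stars lose radial stability at the cusp of the binding energy rather than at the maximum mass. We solve this stability problem analytically for a general barotropic equation of state (EoS). For a star of mass $M$ and radius $R$ whose pressure vanishes at density $\rho_s$, the number of unstable modes is fixed by the rotation of the tangent to the curve $(R,H)$, where $H=M+\frac{4\pi}{3}\beta\rho_sR^3$. It follows that stability extends beyond the maximum mass for $\beta<0$ and ends before it for $\beta>0$. The cusp criterion turns out to be exact for massless quarks, but not when the strange quark is massive. We also enclose the fundamental frequency between two static expressions. Finally, we prove that every linearly stable star with a causal effective sound speed is nonlinearly stable under spherical perturbations, shocks included, for as long as the solution exists and its density stays within arbitrary prescribed bounds. This last result appears to be new in GR as well.
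\end{abstract}

\maketitle

\section{Introduction}

Rastall proposed that the divergence of the energy-momentum tensor is proportional to the gradient of the Ricci scalar instead of being zero \cite{Rastall}. Static and rotating compact stars have since been constructed in this theory \cite{Oliveira,Silva}. Visser pointed out that its field equations are Einstein's equations for a redefined source \cite{Visser}, and whether this amounts to a physical equivalence has been disputed \cite{Darabi}. We will use only the algebraic rewriting, which is not in question.

The radial pulsations of these stars were studied by Pretel and Mota \cite{PM}, who derived the linearized equations and integrated them for two EoSs. For quark matter they found that the fundamental frequency $\omega_0$ vanishes beyond the maximum mass when $\beta<0$ and before it when $\beta>0$. They also reported that it vanishes precisely at the minimum of the binding energy, where the plot of this energy against the proper mass has a cusp. The same criterion had been observed in $f(R,T)$ gravity \cite{PretelJCAP}. These findings are numerical, and they do not tell us which quantity governs stability for other EoSs.

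In GR, the linear theory goes back to Chandrasekhar \cite{Chandra}, and the rule for counting unstable modes from the mass-radius curve to Refs.~\cite{HTWW,BTM}. The rule was proved for gaseous stars by Had\v{z}i\'c and Lin \cite{HL}, building on Ref.~\cite{HLR}. For stars with a nonzero surface density it was proved very recently by Lam \cite{Lam} in Newtonian gravity and by Hao and Xu \cite{HaoXu} in GR. The latter work is the closest to ours. It treats causal, asymptotically linear EoSs with zero surface pressure, and determines how the number of unstable modes changes at nondegenerate extrema of the mass. It does not cover the stars of Ref.~\cite{PM}, whose effective pressure is nonzero at the surface. Such stars resemble the pressure-bounded spheres of Bonnor \cite{Bonnor}, and also stars with a cosmological constant, whose pulsations were examined in Refs.~\cite{BH,AM}.

Much less is known beyond linear order. Nonlinear stability has been established for Newtonian gaseous stars by Rein \cite{Rein} and by Lin, Wang and Zhu \cite{LWZ}, in general conditionally on the existence of solutions. In GR, Fournodavlos and Schlue \cite{FS} showed that small stars with the stiffest causal EoS locally minimize the mass at fixed particle number. To our knowledge, no nonlinear stability estimate valid along the whole stable branch has been given, either in GR or in Rastall gravity.

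Here we obtain an exact mode count for every admissible EoS, use it to decide when the maximum-mass and cusp criteria hold, and then prove such a nonlinear estimate. The idea of differentiating the equilibrium family to produce a zero-frequency solution is classical \cite{HTWW} and is also the basis of Refs.~\cite{Lam,HaoXu}. The nonlinear part follows the energy-Casimir strategy of Refs.~\cite{Rein,LWZ}, with the particle number written as a functional of the mass profile as in Ref.~\cite{SWZ}.

The paper is organized as follows. Section~\ref{Sect2} contains the structure equations and our assumptions on the EoS. In Sec.~\ref{Sect3} we put the pulsation equations in a convenient form. The results are derived in Sec.~\ref{Sect4} and summarized in Sec.~\ref{Sect5}. We set $G=1$, take the speed of light as unity, and use the signature $(-,+,+,+)$.

\section{Stellar structure equations}\label{Sect2}

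We consider the line element $ds^2=-e^{2\psi}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$, and a perfect fluid with energy density $\rho$ and pressure $p(\rho)$. In the conventions of Ref.~\cite{PM}, the field equations are
\begin{equation}
G_{\mu\nu}=8\pi\left(T_{\mu\nu}-\beta Tg_{\mu\nu}\right),\qquad T=-\rho+3p .
\end{equation}
The source is a conserved perfect fluid with the same four-velocity $u^\mu$ and with
\begin{equation}\label{Eff}
\epsilon=\rho-\beta(\rho-3p),\qquad P=p+\beta(\rho-3p),\qquad w\equiv\epsilon+P=\rho+p .
\end{equation}
Writing $c^2=dp/d\rho$, we define
\begin{equation}
\mathcal J=\frac{d\epsilon}{d\rho}=1-\beta(1-3c^2),\qquad
\mathcal K=\frac{dP}{d\rho}=c^2+\beta(1-3c^2),\qquad
\tilde c^2=\frac{dP}{d\epsilon}=\frac{\mathcal K}{\mathcal J}.
\end{equation}
We will also need the functions $h$, $n$ and $n_B$ given by
\begin{equation}\label{Thermo}
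dh=\frac{dP}{w},\qquad \frac{dn}{n}=\frac{d\epsilon}{w},\qquad \frac{dn_B}{n_B}=\frac{d\rho}{w}.
\end{equation}
Here $n_B$ is the baryon density of the material, while $n$ is the density that the field equations conserve: $\nabla_\mu(nu^\mu)=0$ for smooth flows. Note that $w/n\propto e^h$.

\subsection{Modified TOV equations}

In equilibrium, with primes denoting $\partial/\partial r$, the Tolman-Oppenheimer-Volkoff (TOV) equations read
\begin{equation}\label{TOV}
m'=4\pi r^2\epsilon,\qquad \psi'=-h'=e^{2\lambda}\left(\frac{m}{r^2}+4\pi rP\right).
\end{equation}
For $Z\equiv e^{\psi+\lambda}$, they imply
\begin{equation}\label{Aux}
Z'=4\pi rwe^{2\lambda}Z,\qquad
\psi''+\psi'^2-\psi'\lambda'+\frac{\psi'-\lambda'}{r}=8\pi Pe^{2\lambda}.
\end{equation}
We integrate from $m(0)=0$, $\rho(0)=\rho_c$ to the radius $R$ at which $\rho$ equals a fixed surface value $\rho_s$. A subscript $s$ marks surface values. We put $M=m(R)$ and normalize the time coordinate by $Z(R)=1$.

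Two choices of $\rho_s$ are of interest. The one made in Ref.~\cite{PM} is $p_s=0$, which gives $P_s=\beta\rho_s$. The other is $P_s=0$, which is what the Darmois conditions require for matching to the Schwarzschild metric without a surface layer. We treat both at once by allowing any $P_s$, and we introduce the enthalpy
\begin{equation}\label{Enth}
H=M+P_sV,\qquad V=\tfrac{4\pi}{3}R^3 .
\end{equation}
Geometrically, $H$ is the mass parameter of the Kottler metric $e^{-2\lambda}=1-2H/r+8\pi P_sr^2/3$ to which the star matches smoothly. As in Ref.~\cite{PM}, we study the interior boundary-value problem and assign no dynamics of its own to the surface.

\subsection{Equations of state}\label{EoS}

We call an EoS \emph{admissible} if $p(\rho)$ is continuously differentiable on an open interval containing $\rho_s$, and
\begin{equation}\label{Adm}
\mathcal J,\ \mathcal K,\ w>0\ \text{ on this interval},\qquad \epsilon_s>0,\qquad \epsilon_s+3P_s>0 .
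\end{equation}
For $p_s=0$ and $\rho_s>0$, the last two conditions reduce to $-1/2<\beta<1$. Admissibility is assumed from now on.

Every $\rho_c>\rho_s$ in the interval gives a star. Near the center, inserting $m/r^3=4\pi\int_0^1x^2\epsilon(xr)dx$ in Eq.~(\ref{TOV}) gives an integral equation for $h$ that is a contraction and is continuously differentiable in $h$ and $\rho_c$. As long as $\rho\geq\rho_s$, we have $m\geq4\pi\epsilon_sr^3/3$, so that
\begin{equation}
\psi'\geq\tfrac{4\pi}{3}(\epsilon_s+3P_s)\,re^{2\lambda}>0,\qquad \lambda'\leq4\pi\epsilon_c\,re^{2\lambda}.
\end{equation}
The density therefore decreases outward. Since $\psi-\psi(0)\leq h_c-h_s$, the same inequalities bound both $r$ and $\lambda$. Hence the surface is reached at finite $R$, with $h'(R)<0$, and the solution and $R$ are continuously differentiable in $\rho_c$.

\subsubsection{Quark matter}

The MIT bag model \cite{Chodos} with massless quarks has $p=(\rho-4B)/3$ and $c^2=1/3$. With a massive strange quark, it has $c^2<1/3$. Indeed, an ideal Fermi gas with Fermi momentum $k_i$ and mass $m_i$ has $dp_i/d\rho_i=k_i^2/[3(k_i^2+m_i^2)]$, and at fixed composition $c^2$ is a weighted mean of these numbers. Chemical equilibrium minimizes $\rho$ at fixed $n_B$. It therefore leaves $d\rho/dn_B$ unchanged and cannot raise $d^2\rho/dn_B^2$, so it cannot raise $c^2=n_B(d^2\rho/dn_B^2)/(d\rho/dn_B)$.

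Mass and pairing effects are often described by $p=A_4\mu^4-A_2\mu^2-B$, where $\mu$ is the quark chemical potential and $A_4>0$ \cite{Alford}. In this model
\begin{equation}\label{Quartic}
1-3c^2=\frac{2A_2}{6A_4\mu^2-A_2},
\end{equation}
which has the sign of $A_2$ and decreases in modulus as the density grows.

\subsubsection{Hadronic matter}

For $\beta\neq0$, a positive surface density is not a real restriction. If $p/\rho$ and $c^2$ tend to zero with $\rho$, then Eq.~(\ref{TOV}) gives $(\ln\rho)'\simeq-\psi'/\beta$ at low density, and $\rho$ cannot vanish at a finite radius. For $0<\beta<1/3$, any continuously differentiable EoS with $c^2\geq0$ whose pressure vanishes at some $\rho_s>0$ is admissible. For $\beta<0$, the condition $\mathcal K>0$ requires $c^2>|\beta|/(1+3|\beta|)$. In softer layers of the crust the effective sound speed is imaginary, and our results apply only if the surface is placed at a higher density.

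\section{Dynamical stability}\label{Sect3}

Let the fluid be displaced by $\chi(r)e^{i\omega t}$ while obeying the same EoS, and let $\eta=\delta m$ be the amplitude of the Eulerian perturbation of the mass function. The linearized field equations and Euler equation are
\begin{gather}
\eta=-4\pi r^2w\chi,\qquad \eta'=4\pi r^2\delta\epsilon,\\
\delta\psi'=\frac{Z'}{Z}\,\delta h+\frac{e^{2\lambda}}{r}\left(2\psi'+\frac1r\right)\eta,\label{dpsi}\\
\omega^2e^{2\lambda-2\psi}\chi=\delta h'+\delta\psi' .
\end{gather}
These are Eqs.~(61)--(64) of Ref.~\cite{PM} in the variables (\ref{Eff}), where we have used $\delta P'+\psi'\delta w=w\,\delta h'$. We define
\begin{equation}\label{Coef}
a=\frac{Z\tilde c^2}{4\pi r^2w},\qquad
q=\frac{Ze^{2\lambda}}{r}\left(2\psi'+\frac1r\right),\qquad
W=\frac{Ze^{2\lambda-2\psi}}{4\pi r^2w},\qquad
\sigma=\frac{Z\psi'}{4\pi r^2w}.
\end{equation}
Then $Z\delta h=a\eta'$. The surface keeps its density, so $\delta h-\chi\psi'=0$ there. Eliminating $\delta\psi'$ and $\chi$, we obtain
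\begin{equation}\label{SL}
-(a\eta')'-q\eta=\omega^2W\eta,\qquad \eta(0)=0,\qquad (a\eta'+\sigma\eta)\big|_R=0 ,
\end{equation}
with the quadratic form
\begin{equation}\label{Form}
Q_R[\eta]=\int_0^R\left(a\eta'^2-q\eta^2\right)dr+\sigma(R)\eta(R)^2 .
\end{equation}

Each of $a$, $q$ and $W$ is $r^{-2}$ times a positive continuous function on $[0,R]$. The form is defined on functions with $\eta(0)=0$ and $\int a\eta'^2dr<\infty$. By the Cauchy-Schwarz inequality these satisfy $\eta=o(r^{3/2})$, and they embed compactly in $L^2(Wdr)$. Sturm-Liouville theory \cite{Weidmann} then gives simple eigenvalues $\omega_0^2<\omega_1^2<\cdots\to\infty$, the $k$th eigenfunction having $k$ zeros in $(0,R)$.

For any $\omega^2$, the solution with $\eta(0)=0$ is unique up to a factor and behaves as $r^3$. It is determined by the Volterra equation for $z=a\eta'$,
\begin{equation}\label{Volt}
z(r)=z(0)-\int_0^r\frac{z(x)}{a(x)}\left[\int_x^r(q+\omega^2W)\,d\bar r\right]dx ,
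\end{equation}
whose kernel is $O(x)$. It therefore depends continuously on the coefficients. We take $z(0)>0$ and let $\vartheta(r;\omega^2)$ be the continuous polar angle of $(z,\eta)$, with $\vartheta(0;\omega^2)=0$. This Pr\"ufer angle obeys
\begin{equation}\label{Prufer}
\vartheta'=\frac{\cos^2\vartheta}{a}+(q+\omega^2W)\sin^2\vartheta,\qquad
\frac{\partial\vartheta(R;\omega^2)}{\partial\omega^2}=\frac{\int_0^RW\eta^2dr}{z(R)^2+\eta(R)^2}>0 .
\end{equation}
The boundary condition and the number of zeros give $\vartheta(R;\omega_k^2)=\alpha+k\pi$, where $\cot\alpha=-\sigma(R)$ and $\pi/2<\alpha<\pi$. Consequently,
\begin{equation}\label{SignTheta}
\sgn\omega_k^2=\sgn\left[\alpha+k\pi-\vartheta(R;0)\right].
\end{equation}

\section{Analytical results}\label{Sect4}

\subsection{Hydrostatic equilibrium}

We first compute how the global quantities vary along the sequence of equilibria. An overdot denotes $\partial/\partial\rho_c$, taken at fixed $r$ for local quantities, and $dV=4\pi r^2dr$. Differentiating Eq.~(\ref{TOV}) reproduces Eq.~(\ref{dpsi}) with $\delta\psi'=-\delta h'$. Thus $y\equiv\dot m$ is the regular solution of the differential equation in (\ref{SL}) for $\omega=0$, and from now on
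\begin{equation}
z=ay'=Z\dot h,\qquad z(0)>0,\qquad L\equiv z+\sigma y .
\end{equation}
The condition $h(R)=h_s$ gives $\dot R=z/\psi'$ at the surface, while $\dot M=y(R)+\epsilon_s\dot V$. Hence
\begin{equation}\label{Tangent}
\dot R=\frac{z}{\psi'}\bigg|_R,\qquad
\dot H=y(R)+w_s\dot V=\frac{L}{\sigma}\bigg|_R,\qquad
w_s\dot M=\epsilon_s\dot H+P_s\,y(R).
\end{equation}

When $p_s=0$, the binding energy of Ref.~\cite{PM} is $E_B=M_\rho-M_{\rm pr}$, with
\begin{equation}
M_\rho=\int_0^R\rho\,dV,\qquad M_{\rm pr}=m_B\int_0^Re^\lambda n_B\,dV ,
\end{equation}
where $m_B$ is the baryon mass. To differentiate these, we introduce
\begin{equation}
g=\frac{1-3c^2}{\mathcal J},\qquad b=we^\psi,\qquad Y=\frac yb,\qquad f=\frac{m_Bn_B}{b}.
\end{equation}
Equations (\ref{Thermo}) and (\ref{TOV}) give
\begin{equation}\label{Rel}
\frac{d\rho}{d\epsilon}=1+\beta g,\qquad
\frac{b'}{b}=\frac{\epsilon'}{w}=-\frac\sigma a,\qquad
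\frac{f'}{f}=\beta g\,\frac{b'}{b},\qquad L=abY'.
\end{equation}
Since $\dot\epsilon\,dV=y'dr$ and $\rho_s=w_s$, we find
\begin{equation}\label{dMrho}
\dot M_\rho=\dot H+\beta\int_0^Rg\,(bY)'dr .
\end{equation}
Likewise, using $\dot\lambda=e^{2\lambda}y/r$ and Eq.~(\ref{Aux}),
\[
\dot M_{\rm pr}=\int_0^Rf\left[(Zy)'+\beta gZy'\right]dr+f_sw_s\dot V .
\]
Integrating the first term by parts with the help of Eq.~(\ref{Rel}), we arrive at
\begin{equation}\label{dMpr}
\dot M_{\rm pr}=f_s\dot H+\beta\int_0^Rg\,m_Bn_BZ\,Y'dr .
\end{equation}

\subsection{Radial pulsations}

Equation (\ref{Tangent}) says that the tangent $(\dot R,\dot H)$ is the image of the nonzero vector $(z,y)|_R$ under the linear map
\[
(z,y)\mapsto(z/\psi',\,y+z/\sigma).
\]
The tangent therefore never vanishes. The map has positive determinant and fixes the vertical axis. It induces on polar angles a strictly increasing function $\Phi$, continuous in $\rho_c$, with $\Phi(\pi/2)=\pi/2$ and $\Phi(\vartheta+\pi)=\Phi(\vartheta)+\pi$. The first quadrant is mapped into itself, and the direction $\alpha$ is mapped to the negative horizontal axis. Hence $\Phi(\alpha+k\pi)=(k+1)\pi$.

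As $\rho_c\to\rho_s$ we have $R\to0$, and Eq.~(\ref{Volt}) gives $z=z(0)[1+O(R^2)]$. For light stars, then, $z$ and $y$ are positive, and both $\vartheta(R;0)$ and its image lie in $(0,\pi/2)$. Applying $\Phi$ to Eq.~(\ref{SignTheta}), we obtain our first result.

\emph{Let $\phi(\rho_c)$ be the continuous polar angle of $(\dot R,\dot H)$ that lies in $(0,\pi/2)$ for light stars. Then, for every $\rho_c$ and every $k\geq0$,}
\begin{equation}\label{Count}
\sgn\omega_k^2=\sgn\left[(k+1)\pi-\phi\right].
\end{equation}

By Eq.~(\ref{Prufer}), $\vartheta(R;0)>0$, and so $\phi>0$. The number of unstable modes is thus $\lceil\phi/\pi\rceil-1$, and a zero mode exists if and only if $\dot H=0$. No nondegeneracy of the critical points is needed. For $\beta=0$ and $p_s=0$, Eq.~(\ref{Count}) contains the turning-point principle of Ref.~\cite{HaoXu}.

Let $\rho_*$ be the first zero of $\dot H$. All stars with $\rho_c<\rho_*$ have $\omega_0^2>0$, and instability sets in at $\rho_*$ if $\dot H$ changes sign there. At $\rho_*$ we have $\phi=\pi$, so $\dot R<0$. For $\rho_c\leq\rho_*$ we have $\vartheta(R;0)\leq\alpha<\pi$, so $y>0$ on $(0,R]$.

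The density $\rho_*$ exists whenever $\epsilon\to\infty$ and $\tilde c^2\to\tilde c_\infty^2\in(0,1]$ at high density, as in the bag models. To see this, use $x=r\sqrt{\epsilon_c}$ and let $\rho_c\to\infty$. On bounded intervals of $x$, the rescaled equilibrium and the solution of Eq.~(\ref{Volt}) converge to those of the EoS $P=\tilde c_\infty^2\epsilon$, whose density is positive for all $x$. By scale invariance, the limit of $y$ is proportional to $r^2(m/r)'=r(4\pi r^2\epsilon-m/r)$. For this EoS the pair $(r^2\epsilon,m/r)$ is known to spiral into a focus of a planar autonomous system as $r\to\infty$ \cite{HLR,HaoXu}. The limit of $y$ therefore changes sign infinitely often, and $\phi\to\infty$.

The static solution also determines the size of $\omega_0^2$. Suppose that $y>0$ on $(0,R]$ and $\dot H\neq0$, which covers every stable star and the unstable stars close to $\rho_*$. We define
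\begin{equation}
I(r)=\int_0^rWy^2d\bar r,\qquad
\Omega^2=\frac{\sigma(R)\,y(R)}{I(R)}\,\dot H,\qquad
\tau^2=\int_0^R\frac{I}{ay^2}\,dr .
\end{equation}
With $\eta=yF$, the operator in (\ref{SL}) becomes $-y^{-1}(ay^2F')'$, and the surface condition becomes $ay^2F'+yLF=0$. Two integrations give the Green function
\[
G(r,\bar r)=y(r)y(\bar r)\left[\frac{1}{y(R)L(R)}+\int_{\max(r,\bar r)}^R\frac{dx}{ay^2}\right].
\]
The kernel $\sqrt{W(r)W(\bar r)}\,G$ is continuous on $[0,R]^2$ and has finitely many negative eigenvalues. Mercer's theorem then yields
\[
\sum_k\omega_k^{-2}=\int_0^RW\,G(r,r)\,dr=\Omega^{-2}+\tau^2 .
\]
Because $\vartheta(R;0)<\pi$, all terms with $k\geq1$ are positive. On the other hand, the trial function $y$ has $Q_R[y]=y(R)L(R)$, so $\omega_0^2\leq\Omega^2$. By Eq.~(\ref{SignTheta}), $\omega_0^2$ and $\Omega^2$ have the same sign. We conclude that
\begin{equation}\label{Enclosure}
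\frac{1}{\Omega^2}\leq\frac{1}{\omega_0^2}\leq\frac{1}{\Omega^2}+\tau^2 .
\end{equation}
In particular, $\omega_0^2=\Omega^2+O(\dot H^2)$ on both sides of $\rho_*$.

\subsection{Maximum mass and binding energy}

Assume in this subsection that $\rho_*$ exists. For $\rho_c\leq\rho_*$ we know that $y(R)>0$ and $\dot H\geq0$, and light stars have $\dot M>0$. The last relation in (\ref{Tangent}) then settles the $M(\rho_c)$ method.

\emph{If $P_s>0$, the mass increases strictly up to $\rho_*$ and is still increasing there. If $P_s<0$, then $\dot M(\rho_*)<0$, so the mass has a maximum below $\rho_*$ that is followed by stable stars. If $P_s=0$, then $H=M$ and the $M(\rho_c)$ method is exact for every $\beta$.}

For $p_s=0$, the sign of $P_s$ is that of $\beta$. The behavior seen in Ref.~\cite{PM} for one quark EoS thus holds for every admissible EoS, and it is due entirely to the surface condition. The shift is governed by $H-M=\beta\rho_sV$, which is negligible for a hadronic star with a low-density crust.

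We turn to the binding energy, with $p_s=0$ and $\beta\neq0$. Where needed, we assume that the energy per baryon at the surface does not exceed $m_B$,
\begin{equation}\label{Bound}
\rho_s\leq m_Bn_B(\rho_s),
\end{equation}
as is the case for absolutely stable quark matter. Then $f_s\geq e^{-\psi_s}>1$. For massless quarks $g=0$, and Eqs.~(\ref{dMrho}) and (\ref{dMpr}) become
\begin{equation}
\dot M_{\rm pr}=f_s\dot H,\qquad \dot E_B=-(f_s-1)\dot H .
\end{equation}
\emph{For $c^2\equiv1/3$, the maximum of $H$, the minimum of $E_B$, the cusp and the onset of instability coincide exactly.}

For other EoSs we need the sign of $Y'$ at $\rho_*$. From $z'=-qy$ and Eq.~(\ref{Rel}), we have
\[
(bL)'=-b\,(q-\sigma'+\sigma^2/a)\,y .
\]
Using $w'/w=-(1+\tilde c^{-2})\psi'$ and both of Eqs.~(\ref{Aux}), we find
\begin{align}
q-\sigma'+\frac{\sigma^2}{a}
&=\frac{Z}{4\pi r^2w}\left[\psi'\lambda'+\frac{3\psi'+\lambda'}{r}-\psi''\right]\nonumber\\
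&=\frac{Z}{4\pi r^2w}\left[\psi'^2+e^{2\lambda}\left(\frac{4m}{r^3}+8\pi P\right)\right].
\end{align}
This is positive, since $4m/r^3+8\pi P\geq\frac{8\pi}{3}(2\epsilon_s+3P_s)>0$. At $\rho_*$ we have $y>0$ and $L(R)=0$. It follows that $L>0$, and hence $Y'>0$, throughout $(0,R)$. Equation (\ref{dMpr}) now gives the following.

\emph{If $1-3c^2$ does not change sign on $[\rho_s,\rho_*]$ and is not identically zero there, then}
\begin{equation}\label{NoCusp}
\sgn\dot M_{\rm pr}(\rho_*)=\sgn\left[\beta(1-3c^2)\right]\neq0 ,
\end{equation}
\emph{and the curve $(M_{\rm pr},E_B)$ has no cusp at $\omega_0^2=0$.}

By Sec.~\ref{EoS}, this applies to the bag model with a massive strange quark. The minimum of $E_B$ is displaced as well. At $\rho_*$, Eqs.~(\ref{dMrho}) and (\ref{dMpr}) give $\dot E_B=\beta\int_0^Rg\,S'dr$, where
\begin{equation}
S(r)=\int_r^R\left[m_Bn_BZY'-(bY)'\right]d\bar r
=(b-b_s)Y+\int_r^R\left(m_Bn_BZ-b_s\right)Y'd\bar r .
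\end{equation}
Suppose that $\mathcal K\leq1$, which is automatic for $0\leq c^2\leq1/3$. Then $[\ln(n_Be^\psi)]'=(1-\mathcal K)\rho'/w\leq0$. Together with Eq.~(\ref{Bound}), this gives $m_Bn_BZ\geq e^\lambda b_s>b_s$ for $r>0$. Since also $b\geq b_s$, we have $S>0$ on $[0,R)$.

Suppose in addition that $|1-3c^2|$ does not increase with density. As $g$ is an increasing function of $1-3c^2$ with the same sign, $|g|$ does not decrease with $r$. An integration by parts gives
\[
\dot E_B=-\beta\left[g(0)S(0)+\int_0^RS\,dg\right].
\]
Neither term in the bracket has the sign opposite to that of $g$, and they do not both vanish. \emph{Under these additional hypotheses,}
\begin{equation}\label{NoMin}
\sgn\dot E_B(\rho_*)=-\sgn\left[\beta(1-3c^2)\right]\neq0 .
\end{equation}

The monotonicity hypothesis holds for every linear EoS and for the model (\ref{Quartic}). In the latter, subject to Eq.~(\ref{Bound}) and $\mathcal K\leq1$, the criterion of Ref.~\cite{PM} is exact if and only if $A_2=0$. For $\beta A_2>0$, the binding energy is still decreasing when the fundamental mode reaches zero frequency. The mismatch in Eqs.~(\ref{dMrho}) and (\ref{dMpr}) carries the product of the two small factors $\beta$ and $1-3c^2$, which would account for its not being seen numerically.

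\subsection{Pulsations of finite amplitude}

We now consider fully nonlinear spherical motions, for any $P_s$. Let $v$ be the fluid velocity measured by observers at constant $r$, and let $\gamma=(1-v^2)^{-1/2}$. The field equations give
\begin{equation}\label{NL}
m'=4\pi r^2E,\qquad \partial_tm=-4\pi r^2e^{\psi-\lambda}w\gamma^2v,\qquad
E\equiv w\gamma^2-P=\epsilon+w\gamma^2v^2 .
\end{equation}
The surface moves according to $dR/dt=e^{\psi-\lambda}v$ and has $P=P_s$. Hence $dM/dt=-P_s\,dV/dt$, which means that $H$ is exactly conserved. This remains true in the presence of shocks, across which $m$ is continuous. The quantity
\begin{equation}
N=\int_0^Re^\lambda n\gamma\,dV
\end{equation}
is conserved by smooth flows, and it cannot decrease across shocks that satisfy the entropy inequality $\nabla_\mu(nu^\mu)\geq0$.

Fix an equilibrium with $\omega_0^2>0$, and denote its data by $R_0$, $H_0$, $N_0$, $m_0(r)$ and $\epsilon_0(r)$. We continue it slightly beyond $R_0$ by means of Eq.~(\ref{TOV}), and extend $\epsilon_0$ as a constant farther out. In units with $R_0=1$, we measure the distance of a configuration from this equilibrium by
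\begin{equation}
d^2=(R-R_0)^2+\int_0^R\left(U^2+v^2\right)dV,\qquad U=E-\epsilon_0 .
\end{equation}
Let $[\epsilon_-,\epsilon_+]$ be any compact interval in the admissible range that contains the equilibrium values of $\epsilon$ in its interior and on which $\tilde c^2\leq1$. We will prove the following.

\emph{There are constants $d_*,C_*>0$ with this property. Consider any motion, on any time interval starting at $t=0$, for which $d(t)$ is continuous, $H(t)=H(0)$, $N(t)\geq N(0)$, and $\epsilon_-\leq\epsilon\leq E\leq\epsilon_+$. If $d(0)\leq d_*$, then}
\begin{equation}\label{Lyap}
d(t)\leq C_*\,d(0)
\end{equation}
\emph{throughout that interval.}

The constants do not depend on the length of the interval. Apart from the density bounds, the hypotheses hold for classical solutions and for piecewise smooth solutions with admissible shocks. No pointwise smallness of the perturbation is assumed.

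In the derivation, $C$ denotes positive constants that depend only on the EoS, the equilibrium and $\epsilon_\pm$. The error terms are uniform as $d\to0$. The combination $\kappa=we^\psi/n$ is constant in the equilibrium, and we use it to form
\begin{equation}
\mathcal F=j-\kappa(N-N_0),\qquad j=H-H_0 .
\end{equation}
Along the motion $j$ is constant and $\mathcal F$ does not increase.

We begin with the velocity. Since $dw/d\epsilon\leq2$, Eq.~(\ref{Thermo}) gives
\[
\ln\frac{n(E)}{n(\epsilon)}\geq\int_0^{w\gamma^2v^2}\frac{dx}{w+2x}=\ln\left(\gamma\sqrt{1+v^2}\right).
\]
Thus $n(E)-n(\epsilon)\gamma\geq n(\epsilon)v^2/3$. The same difference is at most $Cv^2$, because the bounds on $\epsilon$ and $E$ also bound $\gamma$. For small $d$, we may therefore write
\begin{equation}\label{Kin}
\kappa N=\kappa\int_0^R\frac{n(E)\,dV}{\sqrt{1-2m/r}}-\mathcal T,\qquad
C^{-1}\!\int_0^Rv^2dV\leq\mathcal T\leq C\!\int_0^Rv^2dV .
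\end{equation}

From here on, $\psi$, $\lambda$, $Z$, $w$, $P$, $\tilde c$ and the coefficients (\ref{Coef}) refer to the equilibrium. We put $\eta=m-m_0=\int_0^rU\,dV$, which satisfies $|\eta|\leq Cr^{3/2}d$. Then $x=e^{2\lambda}\eta/r$ is $O(d)$ uniformly in $r$, and
\begin{equation}
\left(1-\frac{2m}{r}\right)^{-1/2}=e^\lambda\left[1+x+\tfrac32x^2+O(x^3)\right],\qquad
\kappa\,n(E)=e^\psi\left(w+U-\mathcal B\right).
\end{equation}
The second equation defines the Taylor remainder $\mathcal B$. Since $d^2n/d\epsilon^2=-n\tilde c^2/w^2$ is continuous and negative on $[\epsilon_-,\epsilon_+]$, it satisfies
\begin{equation}\label{Breg}
C^{-1}U^2\leq\mathcal B\leq CU^2,\qquad
\mathcal B=\frac{\tilde c^2U^2}{2w}\,[1+o(1)]\quad\text{uniformly as }U\to0 .
\end{equation}
The integrand in Eq.~(\ref{Kin}), including the factor $\kappa$, becomes
\[
Z\left[w+(U+wx)+\left(Ux+\tfrac32wx^2\right)-\mathcal B\right],
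\]
up to terms whose integral is $O(d^3)$. By Eq.~(\ref{Aux}), $Z(U+wx)\,dV=(Z\eta)'dr$. The quadratic terms are integrated by parts with the help of the identity $q=12\pi Zwe^{4\lambda}-(Ze^{2\lambda}/r)'$, which also follows from Eq.~(\ref{Aux}). The result is
\begin{equation}\label{Nexp}
\kappa N=\int_0^RZw\,dV+\left[Z\eta+\frac{Ze^{2\lambda}}{2r}\eta^2\right]_{r=R}
+\frac12\int_0^Rq\eta^2dr-\int_0^RZ\mathcal B\,dV-\mathcal T+O(d^3).
\end{equation}

Next we account for the motion of the surface. We have $H=m_0(R)+P_sV+\eta(R)$. The function $m_0(R)+P_sV-\int_0^RZw\,dV$ has derivative $4\pi R^2[P_s-P+(1-Z)w]$ with respect to $R$. At $R_0$ this vanishes, and the second derivative is $4\pi R_0^2w_s(\psi'-Z')$. With $\ell=4\pi R_0^2w_s(R-R_0)$, the surface terms in $\mathcal F$ therefore add up to
\begin{equation}
\frac{\sigma(R_0)}{2}\,\ell^2-\frac{e^{2\lambda(R_0)}}{2R_0}\left[\ell+\eta(R)\right]^2+o(d^2).
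\end{equation}
Moreover,
\begin{equation}\label{jrel}
j=\ell+\eta(R)+O(d^2).
\end{equation}
Eliminating $\ell$, we obtain
\begin{equation}\label{Fexp}
\mathcal F=\mathcal T+\int_0^RZ\mathcal B\,dV-\frac12\int_0^Rq\eta^2dr+\frac{\sigma(R)}{2}\eta(R)^2+O(|j|d)+o(d^2).
\end{equation}
In particular, $|j|\leq Cd$ and $|\mathcal F|\leq Cd^2$.

Linear stability enters at this point. By Eq.~(\ref{SignTheta}), $\omega_0^2>0$ implies that $y>0$ on $(0,R_0]$ and $L(R_0)>0$. Let $y_\nu$ be the regular solution of $(1-\nu)(ay_\nu')'+qy_\nu=0$. By the continuity of Eq.~(\ref{Volt}), we can fix a small $\nu>0$ such that, for all $R$ near $R_0$, $y_\nu>0$ on $(0,R]$ and $(1-\nu)ay_\nu'+\sigma y_\nu>0$ at $R$. For any $\zeta$ in the domain of the form (\ref{Form}), Jacobi's identity gives
\begin{equation}\label{Coerc}
Q_R[\zeta]-\nu\int_0^Ra\zeta'^2dr
=(1-\nu)\int_0^Ray_\nu^2\left[\left(\frac{\zeta}{y_\nu}\right)'\right]^2dr
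+\left[\left((1-\nu)\frac{ay_\nu'}{y_\nu}+\sigma\right)\zeta^2\right]_{r=R}\geq0 .
\end{equation}
There is no contribution from the center, since $\zeta^2=o(r^3)$.

Because $U$ need not be small pointwise, $\mathcal B$ cannot simply be replaced by its quadratic part. We use a splitting that is standard in the theory of strong minima. Write $U=U_1+U_2$, where $U_1=U$ wherever $|U|\leq d^{1/2}$ and $U_1=0$ elsewhere, and put $\eta_i=\int_0^rU_i\,dV$. Then
\[
|\eta_2|\leq d^{-1/2}\int_0^RU^2dV\leq d^{3/2},\qquad |\eta^2-\eta_1^2|\leq Cr^{3/2}d^{5/2}.
\]
Since $q=O(r^{-2})$, replacing $\eta$ by $\eta_1$ in Eq.~(\ref{Fexp}) costs only $O(d^{5/2})$. Furthermore, Eq.~(\ref{Breg}) gives
\[
\int_0^RZ\mathcal B\,dV\geq\frac12\int_0^Ra\eta_1'^2dr+C^{-1}\int_0^RU_2^2\,dV-o(d^2).
\]
The terms containing $\eta_1$ now form $Q_R[\eta_1]/2$, which by Eq.~(\ref{Coerc}) is at least $C^{-1}\int U_1^2dV$. Together with Eq.~(\ref{Kin}), this yields
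\begin{equation}
\mathcal F\geq C^{-1}\int_0^R\left(U^2+v^2\right)dV-C|j|d-o(d^2).
\end{equation}
Equation (\ref{jrel}) bounds $(R-R_0)^2$ by $C(j^2+\int U^2dV+d^4)$. Absorbing the small terms, we find a $d_1>0$ such that
\begin{equation}\label{Key}
C^{-1}d^2\leq\mathcal F+j^2\leq Cd^2\qquad\text{whenever } d\leq d_1 .
\end{equation}
The middle expression does not increase with time. Hence $d(t)\leq C_*d(0)$, for some $C_*\geq1$, as long as $d$ has not exceeded $d_1$. Choosing $d_*=d_1/(2C_*)$ and using the continuity of $d(t)$, we see that $d_1$ is never reached. This proves Eq.~(\ref{Lyap}).

The estimate applies to every star with $\rho_c<\rho_*$, and to any later stable branch, provided that the effective sound speed is causal. Setting $N=N_0$ in Eq.~(\ref{Key}) shows in addition that these stars are strict local minima of $H$ at fixed $N$. The density bound may be as large as the EoS allows, but we do not expect that it can be dropped. As Zel'dovich observed \cite{Zeldovich}, a small enough mass can be brought to collapse at an arbitrarily small cost in energy if it may be compressed without limit.

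\section{Conclusions}\label{Sect5}

We have shown that the radial stability of compact stars in Rastall gravity is governed by the enthalpy $H=M+P_sV$. For every admissible EoS, the sign of each $\omega_k^2$ can be read from the curve $(R,H)$ through Eq.~(\ref{Count}), and the fundamental frequency is enclosed by the static expressions (\ref{Enclosure}).

This proves, for a general EoS, the displacement of the onset of instability from the maximum mass that was found numerically in Ref.~\cite{PM}. The displacement disappears if the surface is placed where the effective pressure vanishes. The cusp criterion proposed there is exact for massless quarks. It is only approximate when the strange quark is massive, and Eqs.~(\ref{NoCusp}) and (\ref{NoMin}) give the sign of the error.

Beyond linear order, the same enthalpy provides a Lyapunov functional along the whole stable branch, even in the presence of shocks. For $\beta=0$ this adds a nonlinear stability estimate to the linear theory of self-bound stars in Ref.~\cite{HaoXu}. The estimate is conditional: we have not proved that solutions exist for all time, nor that their density remains bounded. These questions remain open, as do nonradial motions and perturbations that do not follow the equilibrium EoS.

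\end{document}
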